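\documentclass[11pt]{amsart}
\usepackage{latexsym, amssymb}

\newcommand{\Cx}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\gO}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{U}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{thm}{Theorem}

\numberwithin{equation}{section}

\begin{document}

\title[Totally orthogonal simple groups: a short proof]{A short proof that strongly real finite simple groups are totally orthogonal}
\author{Claude}
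\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vinroot's theorem that a finite simple group is totally orthogonal exactly when it is strongly real. The essential cases are the symplectic and orthogonal groups in characteristic $2$. We treat these together, by an induction through centralizers and vector stabilizers which uses only basic character theory and linear algebra.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

Let $G$ be a finite group. A complex character of $G$ is \emph{orthogonal} when it is afforded by real matrices, and $G$ is \emph{totally orthogonal} when this holds for all of its characters. Such a group is \emph{real}, meaning that each element is conjugate to its inverse, or equivalently that all characters are real-valued. We call $G$ \emph{strongly real} if each element has the form $h_1h_2$ with $h_1^2=h_2^2=1$. Kaur and Kulshrestha \cite{KaKu} showed that neither of the properties ``totally orthogonal'' and ``strongly real'' implies the other, and they recorded Tiep's conjecture that the two agree for simple groups. Vinroot \cite{V18} proved the conjecture, and our purpose is to give a simpler proof.

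\begin{thm}[Theorem \ref{SimpleTO}]
A finite simple group is totally orthogonal if and only if it is strongly real.
\end{thm}

The earlier work runs as follows. The real finite simple groups were listed by Tiep and Zalesski \cite{TZ05}, and all of them turned out to be strongly real \cite{Ra11, VG10}. By going through the list and applying known results, chiefly those of Gow in odd characteristic \cite{Gow85}, Taylor and Vinroot \cite{TV17} reduced the conjecture to the groups $\Sp(2n,\F_q)$ and $\Omega^{\pm}(4m,\F_q)$ with $q$ even. These two families were settled in \cite{V17} and \cite{V18}, respectively, by equating a sum of character degrees with a number of involutions. That calculation rests on Lusztig's Jordan decomposition of characters, its extension to the disconnected orthogonal groups, the classification and degrees of unipotent characters, identities for Schur functions, generating functions for involutions, and a comparison with odd $q$.

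We start, as \cite{V18} does, from the reduction in \cite{TV17}, and so we also depend on the classification of finite simple groups. The treatment of both remaining families is replaced by one argument which needs none of the tools just listed, and no result of \cite{V17} or \cite{V18}.

The plan is as follows. In Section \ref{Induction} we show that, in order to prove that the real-valued irreducible characters of $G$ are orthogonal, it is enough to prove a twisted form of this statement for one subgroup of odd index in $C_G(s)$, for each $s$ of odd order. When $G$ is classical in characteristic $2$ and $s$ is not central, we take $C_G(s)$ itself, which is a product of smaller classical groups. When $s$ is central, we use the stabilizer of a singular vector. The point is that this stabilizer has odd index, and that Clifford theory reduces its characters to those of smaller classical groups and smaller vector stabilizers. These subgroups are described in Section \ref{Subgroups}. In the linear and unitary cases the reduction involves a Weil character, which is constructed in Section \ref{Weil}. The induction is carried out in Section \ref{MainRs}.

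The separate ingredients have classical sources. The proof of Proposition \ref{Criterion} is modeled on the ring-theoretic treatment of Brauer's induction theorem in \cite[Chapters 10 and 11]{Serre}, and a reduction of this kind, through the Brauer--Witt theorem, underlies Gow's work \cite{Gow85}. Characters of vector stabilizers are studied recursively in \cite{Gow76}, and the Weil representations of the linear and unitary groups are due to G\'erardin \cite{Ge77}. For these two families of groups, the twisted statement which we reprove along the way is known from \cite{Gow83}, \cite[IV.6, Example 5]{Mac95}, and \cite{TV07}. Our contribution is the observation that in characteristic $2$ these ingredients close up into a single induction.

\section{Preliminaries}

\subsection{Graded groups}

A \emph{graded group} is a finite group $\Gamma$ with a surjective homomorphism $\delta:\Gamma\to\{\pm1\}$. We write $\Gamma^+=\ker\delta$, and call the other elements \emph{negative}. A subgroup is \emph{graded} if it contains a negative element, and homomorphisms of graded groups are required to preserve $\delta$.

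Let $G=\Gamma^+$. For a class function $f$ on $G$, put
$$ f^*(g)=f(xg^{-1}x^{-1}), $$
where $x$ is any negative element. We say $f$ is \emph{$*$-real} if $f^*=f$. The involution $*$ permutes $\Irr(G)$, respects sums and products, and commutes with restriction to and induction from $\Delta^+$, for any graded subgroup $\Delta$.

A \emph{semilinear representation} of $\Gamma$ is an action on a finite-dimensional complex vector space in which $G$ acts linearly and negative elements act antilinearly. These are Wigner's corepresentations, also known as Real representations; see \cite{RT21}. A character of $G$ is \emph{$*$-orthogonal} if it is afforded by a semilinear representation of $\Gamma$. We call $\Gamma$ \emph{good} if every $*$-real irreducible character of $G$ is $*$-orthogonal. For $\Gamma=G\times\{\pm1\}$, ``$*$-real'' means real-valued and ``$*$-orthogonal'' means orthogonal.

\begin{lemma} \label{Basic}
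The following hold.
\begin{itemize}
\item[(i)] The $*$-orthogonal characters are $*$-real. They are closed under sums, products, pull-back along homomorphisms of graded groups, and induction from graded subgroups. They include $\varphi+\varphi^*$ for every character $\varphi$.
\item[(ii)] If $\varphi$ and $\psi$ are characters, and $\varphi$ and $\varphi+\psi$ are $*$-orthogonal, then so is $\psi$.
\end{itemize}
\end{lemma}
\begin{proof}
Conjugating by an antilinear map conjugates traces, which gives the first claim. The rest of (i) comes from the usual constructions applied to semilinear representations, that is, to modules for the skew group algebra of $\Gamma$ over $\Cx$. In particular, inducing a $\Cx G$-module with character $\varphi$ to this algebra gives the character $\varphi+\varphi^*$.

For (ii), let $X$ and $Y$ be semilinear representations affording $\varphi$ and $\varphi+\psi$. For negative $x$, the map $T\mapsto xTx^{-1}$ is an antilinear involution of $\Hom_G(X,Y)$, so the $\Gamma$-equivariant maps are a real form of this space. Some $T\in\Hom_G(X,Y)$ is injective, and a minor which is not identically zero on a complex vector space is not identically zero on a real form. Hence $X$ embeds $\Gamma$-equivariantly in $Y$, and the quotient affords $\psi$.
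\end{proof}

The \emph{fiber product} of graded groups $\Gamma_1,\ldots,\Gamma_r$ is the graded group of all $(x_1,\ldots,x_r)$ with $\delta(x_1)=\cdots=\delta(x_r)$.

\begin{lemma} \label{Products}
A fiber product of good groups is good. If $\Gamma$ is good and $A$ is a finite abelian group on which $x\in\Gamma$ acts by $a\mapsto a^{\delta(x)}$, then $A\rtimes\Gamma$ is good.
\end{lemma}
\begin{proof}
An irreducible character $\chi_1\otimes\cdots\otimes\chi_r$ of $\prod\Gamma_i^+$ is $*$-real only if each $\chi_i$ is, so the first claim follows from Lemma \ref{Basic}(i). The group $A\rtimes\{\pm1\}$ is good, since any linear character of $A$ extends to a semilinear representation on $\Cx$ with $-1$ acting as complex conjugation. Its fiber product with $\Gamma$ is $A\rtimes\Gamma$.
\end{proof}

\subsection{Classical groups in characteristic two}

Let $k$ be any finite field of characteristic $2$. By a \emph{space} we mean one of the following two objects; see \cite{Tay92} for the standard facts about forms.

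A \emph{quadratic space} is a finite-dimensional $k$-vector space $V$ with a quadratic form $Q$, with polar form $b$, such that $Q$ vanishes on no nonzero vector of the radical $\rad(V)$ of $b$. If $\dim V=2n$, then $\rad(V)=0$ and $\gO(V)=\gO^{\pm}(2n,k)$. If $\dim V=2n+1$, then $Q:\rad(V)\to k$ is bijective, so $\gO(V)$ fixes $\rad(V)$ pointwise, and $\gO(V)\cong\Sp(2n,k)$. We put $K=k$ and
$$\Gamma(V)=\gO(V)\times\{\pm1\}, \qquad N(V)=(V,+).$$

For a \emph{Hermitian space}, let $K$ be either the quadratic extension of $k$, or $k\times k$ with $|k|>2$, and let $\alpha\mapsto\bar\alpha$ be the nontrivial $k$-automorphism of $K$. The space is a free $K$-module $V$ of finite rank $n$ with a non-degenerate Hermitian form $h$, linear in the first variable. Then $Q(v)=h(v,v)$ is a quadratic form over $k$, with non-degenerate polar form $b=\Tr_{K/k}\circ h$. Let $\Gamma(V)$ consist of the pairs $(g,1)$ with $g$ a $K$-linear isometry, and the pairs $(g,-1)$ with $g$ an antilinear bijection such that $h(gv,gw)=h(w,v)$. Conjugating coordinates in an orthonormal basis gives a negative involution $\tau$. The group $\Gamma(V)^+$ is $\GU(n,k)$ if $K$ is a field and $\GL(n,k)$ otherwise, and its center consists of scalars. Here we put
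$$ N(V)=\{(x,z)\in V\times K \, \mid \, z+\bar z=h(x,x)\}, $$
with multiplication $(x,z)(y,w)=(x+y,\,z+w+h(y,x))$. The element $(g,1)$ acts on $N(V)$ by $(x,z)\mapsto(gx,z)$, and $(g,-1)$ acts by $(x,z)\mapsto(gx,\bar z)$.

For either kind of space, define the graded group
$$ M(V)=N(V)\rtimes\Gamma(V). $$
We will prove that all of the groups $\Gamma(V)$ and $M(V)$ are good.

\section{An induction theorem} \label{Induction}

Let $\Gamma$ be a graded group with $G=\Gamma^+$. For $s\in G$, define
$$ C^*(s)=\{x\in\Gamma \, \mid \, xsx^{-1}=s^{\delta(x)}\}. $$

\begin{proposition} \label{Criterion}
Suppose that each $s\in G$ of odd order lies in a good graded subgroup $\Delta_s\leq C^*(s)$ such that $[C^*(s):\Delta_s]$ is odd. Then $\Gamma$ is good.
\end{proposition}
\begin{proof}
Let $R$ be the ring of $*$-real virtual characters of $G$. Let $I$ be the additive subgroup generated by $2R$ and all $\Ind_{\Delta_s^+}^G(\varphi)$, where $\varphi$ is a $*$-real virtual character of some $\Delta_s^+$. By the projection formula, $I$ is an ideal of $R$. Each such $\varphi$ is an integer combination of $*$-real irreducible characters and sums $\chi+\chi^*$, and $2f=f+f^*$ for $f\in R$. So by Lemma \ref{Basic}(i), every element of $I$ is a difference of $*$-orthogonal characters. By Lemma \ref{Basic}(ii), it is enough to show that $I=R$.

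Suppose that $I$ lies in a maximal ideal of $R$, and let $\zeta$ be a primitive $|G|$-th root of unity. The ring of all functions $G\to\Z[\zeta]$ is integral over $R$, so one of its maximal ideals contains $I$. That is, there are $g\in G$ and a maximal ideal $\fp$ of $\Z[\zeta]$ with $f(g)\in\fp$ for all $f\in I$. In particular $2\in\fp$, so roots of unity of $2$-power order are congruent to $1$ modulo $\fp$. If $s$ is the odd-order part of $g$, it follows that $f(s)\in\fp$ for all $f\in I$.

Let $S$ be a Sylow $2$-subgroup of $\Delta_s$, and let $P=S\cap G$. Then $\langle s\rangle S$ is a graded subgroup of $\Delta_s$, and it meets $G$ in $E=\langle s\rangle\times P$. Its negative elements invert $s$ and normalize $P$, so every $\mu\in\Irr(E/P)$ is $*$-real, and $\Ind_E^G(\mu)\in I$ by transitivity of induction. Now $\sum_\mu\mu(s)^{-1}\mu$ is $|\langle s\rangle|$ times the characteristic function of $sP$, and $s$ is the only element of odd order in $sP$. Therefore
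$$ \sum_{\mu}\mu(s)^{-1}\,\Ind_E^G(\mu)(s)=[C_G(s):P]=[C^*(s):S]. $$
The left side lies in $\fp$ and the right side is odd, a contradiction.
\end{proof}

\section{Centralizers and vector stabilizers} \label{Subgroups}

In this section $V$ is a space and $\Gamma=\Gamma(V)$. The three lemmas are standard descriptions of subgroups of classical groups. We include the proofs in order to keep track of negative elements.

\begin{lemma} \label{Centralizers}
If $s\in\Gamma^+$ has odd order, then $C^*(s)$ is isomorphic to a fiber product of groups $\Gamma(V_i)$, for certain spaces $V_i$.
\end{lemma}
\begin{proof}
We use the following remark twice. If $b=\Tr\circ h$ for a Hermitian form $h$, then $h$ is determined by the identity $b(\alpha v,w)=\Tr(\alpha h(v,w))$. So a linear (respectively, antilinear) bijection $g$ preserves $b$ if and only if $h(gv,gw)$ is always equal to $h(v,w)$ (respectively, $h(w,v)$).

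Let $A$ be generated by $s$ and the scalars in $\Gamma^+$. This is an abelian group of odd order. In the Hermitian case these scalars satisfy $\bar\alpha=\alpha^{-1}$, and they span $K$ over $k$ because $K\neq\F_2\times\F_2$. So in both cases
\begin{equation} \label{CentA}
C^*(s)=\{(g,\delta)\in\gO(V,Q)\times\{\pm1\} \, \mid \, gag^{-1}=a^{\delta}\text{ for all }a\in A\}.
\end{equation}

The group algebra $kA$ is a product of fields. Its involution $\alpha\mapsto\bar\alpha$ extending $a\mapsto a^{-1}$ satisfies $b(\alpha v,w)=b(v,\bar\alpha w)$. Write
$$kA=k\times K_1\times\cdots\times K_r,$$
where the first factor belongs to the trivial representation, and each $K_i$ is either a stable field or a pair of interchanged fields. The image of $A$ in $K_i$ is nontrivial of odd order, so the involution is nontrivial on $K_i$, and $K_i\neq\F_2\times\F_2$. Correspondingly $V=V_0\perp V_1\perp\cdots\perp V_r$, and $C^*(s)$ preserves each summand. The fixed space $V_0$ of $A$ is a quadratic space containing $\rad(V)$.

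For $i\geq1$, the rule $\Tr_{K_i/k}(\alpha h_i(v,w))=b(\alpha v,w)$, for all $\alpha\in K_i$, defines a non-degenerate Hermitian form $h_i$ on $V_i$. If $K_i$ is not a field, then $h_i$ puts the two components of $V_i$ in duality, so $V_i$ is free. A $k$-linear bijection $g$ of $V_i$ satisfies $gag^{-1}=a^\delta$ for all $a \in A$ exactly when it is $K_i$-linear ($\delta=1$) or antilinear ($\delta=-1$). If such a $g$ preserves $b$, it also preserves $Q$: the function $Q\circ g-Q$ is additive and $A$-invariant, and so vanishes on $\sum_a(a-1)V_i=V_i$. Thus on each $V_i$, including $V_0$, the conditions in \eqref{CentA} define precisely $\Gamma(V_i)$.
\end{proof}

Call $v\in V$ \emph{singular} if $Q(v)=0$, and \emph{primitive} if its annihilator in $K$ is zero. Nonzero vectors fail to be primitive only when $K=k\times k$. They then lie in $(1,0)V$ or $(0,1)V$, and these two submodules consist of singular vectors and are interchanged by negative elements.

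\begin{lemma} \label{Stabilizers}
The following hold.
\begin{itemize}
\item[(i)] If $e$ is a primitive singular vector, then its stabilizer $\Gamma_e$ is a proper graded subgroup of $\Gamma$, isomorphic to $M(V')$ where $V'\cong e^\perp/Ke$.
\item[(ii)] If $\dim_kV\geq3$, then $[\Gamma:\Gamma_e]$ is odd for some primitive singular $e$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a singular $f$ with $b(e,f)=1$ in the quadratic case, or $h(e,f)=1$ in the Hermitian case, and write $V=(Ke+Kf)\perp V'$. The isometry which exchanges $e$ and $f$ and fixes $V'$ shows that $\Gamma_e\neq\Gamma$. The subgroup fixing both $e$ and $f$ is $\Gamma(V')$. It normalizes, with the action defined above, the copy of $N(V')$ which fixes $e$ and acts on $f$ and on $v\in V'$ by
\begin{align*}
x&: \quad f\mapsto f+x+Q(x)e, && v\mapsto v+b(v,x)e && \text{(quadratic case)},\\
(x,z)&: \quad f\mapsto f+x+ze, && v\mapsto v+h(v,x)e && \text{(Hermitian case)}.
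\end{align*}
This copy acts simply transitively on the singular vectors whose inner product with $e$ is $1$. Since $\Gamma_e$ permutes these vectors, we have (i).

If $\dim_kV\geq3$, the number of singular vectors is even by the Chevalley--Warning theorem. The non-primitive vectors are singular, and their number is $1$ or $2|k|^n-1$. So the number of primitive singular vectors is odd, and $\Gamma$ has an orbit of odd length on them.
\end{proof}

\begin{lemma} \label{Inertia}
Let $\psi:V\to\{\pm1\}$ be an additive character whose stabilizer $\Gamma_\psi$ is graded. Then $\Gamma_\psi$ is isomorphic to $\Gamma(W)$, $(\Z/2)\times\Gamma(W)$, or $M(W)$, for some space $W$.
\end{lemma}
\begin{proof}
We may assume $\psi\neq1$. We have $\psi(v)=(-1)^{\Tr_{K/\F_2}(\ell(v))}$ for a unique $K$-linear form $\ell\neq0$.

Suppose $V$ is Hermitian. Then $\ell=h(\cdot,u)$ for a unique $u\neq0$, and $\Gamma_\psi=\Gamma_u$. As $u$ is fixed by a negative element, it is primitive. If $u$ is singular we apply Lemma \ref{Stabilizers}(i). Otherwise $V=Ku\perp u^\perp$ and $\Gamma_u\cong\Gamma(u^\perp)$.

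Suppose $V$ is quadratic. If $\ell$ is nonzero on $\rad(V)$, then $V=\ker\ell\perp\rad(V)$ and $\Gamma_\psi\cong\Gamma(\ker\ell)$. Otherwise $\ell=b(\cdot,u)$, where $u$ is unique if $\rad(V)=0$, and there is a unique singular choice of $u$ if $\rad(V)\neq0$. So $\Gamma_\psi=\Gamma_u$, and by Lemma \ref{Stabilizers}(i) only the case $\rad(V)=0$, $Q(u)\neq0$ is left. Here $u^\perp$ is a quadratic space with radical $ku$, and the restriction map $\gO(V)_u\to\gO(u^\perp)$ is onto by Witt's theorem. Its kernel has order $2$, and is generated by the reflection $v\mapsto v+Q(u)^{-1}b(v,u)u$. This reflection has nonzero Dickson invariant, so the kernel is a direct factor and $\Gamma_u\cong(\Z/2)\times\Gamma(u^\perp)$.
\end{proof}

\section{Weil characters} \label{Weil}

We begin with a semilinear form of the usual determinant argument for extending characters.

\begin{lemma} \label{Extend}
Let $\Gamma$ be a graded group, let $N\leq\Gamma^+$ be a normal $2$-subgroup of $\Gamma$, and let $\theta\in\Irr(N)$. If some $*$-orthogonal character of $\Gamma^+$ restricts to $m\theta$ with $m$ odd, then $\theta$ extends to a $*$-orthogonal character of $\Gamma^+$.
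\end{lemma}
\begin{proof}
Let $\rho$ afford $\theta$ on $\Cx^d$, where $d$ is a power of $2$. By assumption, $\Gamma$ acts semilinearly on $\Cx^d\otimes\Cx^m$, with $N$ acting by $\rho\otimes1$. Each $x\in\Gamma$ normalizes the span $\End(\Cx^d)\otimes1$ of the image of $N$. We apply the Skolem--Noether theorem, after composing with conjugation of coordinates if $x$ is negative. It shows that $x$ acts as $A_x\otimes B_x$, with both factors linear or both antilinear. The pair $(A_x,B_x)$ is unique up to replacement by $(cA_x,c^{-1}B_x)$ with $c\in\Cx^\times$.

Since $m$ is odd, there are integers $i,j$ with $jm-id=1$ and $i$ divisible by $|N|$. Taking determinants of matrices in the standard bases, put
$$ \pi(x)=(\det A_x)^i(\det B_x)^jA_x. $$
Changing the pair multiplies this by $c^{id-jm+1}=1$, so $\pi(x)$ is well defined. Computing $\pi(xy)$ from the pair $(A_xA_y,B_xB_y)$ gives $\pi(xy)=\pi(x)\pi(y)$; if $x$ is negative, the determinants of $A_y$ and $B_y$ are conjugated on both sides. For $x\in N$, the pair $(\rho(x),1)$ gives $\pi(x)=\rho(x)$. So $\pi$ is a semilinear representation extending $\rho$.
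\end{proof}

Now let $V$ be a Hermitian space of rank $n$. The subgroup
$$Z=\{(0,z) \, \mid \, z\in k\}\leq N(V)$$
is central in $M(V)$, we have $N(V)/Z\cong V$, and the commutator of $(x,z)$ and $(y,w)$ is $(0,b(x,y))$. Let $\lambda$ be a nontrivial linear character of $Z$. As $\lambda\circ b$ is non-degenerate, every irreducible character of $N(V)$ over $\lambda$ vanishes off $Z$. So there is just one such character $\theta_\lambda$, and its degree is $|V|^{1/2}=|k|^n$.

\begin{proposition} \label{WeilChar}
The character $\theta_\lambda$ extends to a $*$-orthogonal character $\omega_\lambda$ of $M(V)^+$.
\end{proposition}
\begin{proof}
By Lemma \ref{Extend}, it is enough to find a $*$-orthogonal character of $M(V)^+$ which restricts to a multiple of $\lambda$ on $Z$, and whose degree is an odd multiple of $|k|^n$. We use induction on $n$, and write $\Gamma=\Gamma(V)$.

If $n\leq1$, then $|\Gamma^+|$ is odd. The subgroup $B=\{(x,z)\in N(V) \, \mid \, \tau x=x\}$ has index $|k|^n$ in $N(V)$. Since $(x,z)(x,\bar z)=(0,0)$, the involution $\tau$ inverts every element of $B$. So $B$ is abelian, and $\lambda$ extends to a linear character of $B$. This character is $*$-orthogonal for $B\rtimes\langle\tau\rangle$, with $\tau$ acting as complex conjugation. Inducing it to $M(V)^+$ gives degree $|k|^n|\Gamma^+|$, as required.

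If $n\geq2$, take $e$ as in Lemma \ref{Stabilizers}(ii), and let $V'=e^\perp/Ke$. The subgroup $B=\{(x,z)\in N(V) \, \mid \, x\in e^\perp\}$ has index $|k|^2$ in $N(V)$. The map $(x,z)\mapsto(x+Ke,z)$, together with the action of $\Gamma_e$ on $V'$, gives a homomorphism of graded groups $B\rtimes\Gamma_e\to M(V')$ which is the identity on $Z$. Pull back the character $\omega_\lambda$ of $M(V')^+$, of degree $|k|^{n-2}$, and induce to $M(V)^+$. The result has degree $|k|^n[\Gamma:\Gamma_e]$, as required.
\end{proof}

\section{Main results} \label{MainRs}

\begin{theorem} \label{AllGood}
For every space $V$, the groups $\Gamma(V)$ and $M(V)$ are good.
\end{theorem}
\begin{proof}
We treat all of these groups together, by induction on the group order. Write $\Gamma=\Gamma(V)$ and $G=\Gamma^+$.

First consider $\Gamma$. If $\dim_kV\leq2$, then either $V$ is quadratic and $G$ is trivial or dihedral, hence totally orthogonal, or $V$ is Hermitian and $G$ is an abelian group inverted by $\tau$. In both cases $\Gamma$ is good. So let $\dim_kV\geq3$. We verify the hypothesis of Proposition \ref{Criterion} for $s\in G$ of odd order.

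If $C^*(s)\neq\Gamma$, then by Lemma \ref{Centralizers} it is a fiber product of groups $\Gamma(V_i)$ of smaller order than $\Gamma$. It is good by induction and Lemma \ref{Products}, and we take $\Delta_s=C^*(s)$. If $C^*(s)=\Gamma$, then $s$ is a scalar: in the Hermitian case because it is central in $G$, and in the quadratic case because it is inverted by $(1,-1)$ and so equals $1$. Take $e$ as in Lemma \ref{Stabilizers}(ii), and let $\Delta_s=\langle s\rangle\rtimes\Gamma_e$. This subgroup has odd index. It is good by Lemma \ref{Products}, since the proper subgroup $\Gamma_e\cong M(V')$ is good by induction. Hence $\Gamma$ is good.

Now consider $M(V)$. We may assume $N(V)\neq1$, so that the inductive hypothesis covers all orders up to $|\Gamma|$. Let $\chi\in\Irr(M(V)^+)$ be $*$-real.

Suppose that $V$ is Hermitian and that $\chi$ lies over a character $\lambda\neq1$ of $Z$. By Proposition \ref{WeilChar} and Gallagher's theorem \cite[Corollary 6.17]{Isaacs}, we have $\chi=\omega_\lambda\beta$ for a unique $\beta\in\Irr(G)$. Since $\chi=\chi^*=\omega_\lambda\beta^*$, the character $\beta$ is $*$-real. As $\Gamma$ is good, $\beta$ is $*$-orthogonal, and therefore so is $\chi$.

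In all other cases, $\chi$ is pulled back from $V\rtimes G$. The constituents of its restriction to $V$ form the $G$-orbit of an additive character $\psi:V\to\{\pm1\}$, and by Clifford theory \cite[Proposition 25]{Serre},
$$ \chi=\Ind_{V\rtimes G_\psi}^{V\rtimes G}(\psi\beta) $$
for a unique $\beta\in\Irr(G_\psi)$. Since $\chi^*=\chi$ and $V$ has exponent at most $2$, the $G$-orbit of $\psi$ is $\Gamma$-stable. Thus $\Gamma_\psi$ is graded, and it is good by induction and Lemmas \ref{Inertia} and \ref{Products}. Computing $*$ with a negative element of $\Gamma_\psi$ gives $\chi=\chi^*=\Ind(\psi\beta^*)$. So $\beta$ is $*$-real, and is afforded by a semilinear representation $\pi$ of $\Gamma_\psi$. Then $(v,x)\mapsto\psi(v)\pi(x)$ is a semilinear representation of $V\rtimes\Gamma_\psi$ affording $\psi\beta$, and $\chi$ is $*$-orthogonal by Lemma \ref{Basic}(i).
\end{proof}

\begin{cor} \label{OisTO}
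For $q$ even and $n\geq1$, the groups $\Sp(2n,\F_q)$ and $\gO^{\pm}(2n,\F_q)$ are totally orthogonal.
\end{cor}
\begin{proof}
Each of these groups is isomorphic to $\gO(V)$ for a quadratic space $V$, so its real-valued irreducible characters are orthogonal by Theorem \ref{AllGood}. By results of Gow \cite{Gow81} and of Ellers and Nolte \cite{ElNo82}, these groups are strongly real, so all of their characters are real-valued.
\end{proof}

To finish, we recall the reduction mentioned in the introduction. It consists of two statements about a finite simple group $G$.
\begin{itemize}
\item[(a)] If $G$ is real, then it is strongly real \cite[Theorem 2]{VG10}.
\item[(b)] If $G$ is strongly real, and is not of the form $\Sp(2n,\F_q)$ or $\Omega^{\pm}(4m,\F_q)$ with $q$ even, then it is totally orthogonal \cite[Theorem 3.2]{TV17}.
\end{itemize}

\begin{theorem} \label{SimpleTO}
A finite simple group is totally orthogonal if and only if it is strongly real.
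\end{theorem}
\begin{proof}
A totally orthogonal simple group is real, and so is strongly real by (a). Conversely, let $G$ be a strongly real simple group. By (b) and Corollary \ref{OisTO}, we may assume that $G=\Omega^{\pm}(4m,\F_q)$ with $q$ even. Let $\theta\in\Irr(G)$, which is real-valued since $G$ is real. As $G$ has index $2$ in $\gO^{\pm}(4m,\F_q)$, the character $\theta$ occurs with multiplicity one in the restriction of some irreducible character of that group. This restriction is orthogonal by Corollary \ref{OisTO}. A real-valued irreducible character which is not orthogonal has even multiplicity in every orthogonal character \cite[Section 13.2]{Serre}. So $\theta$ is orthogonal.
\end{proof}

\end{document}
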